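\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Del Pezzo surfaces of degree 2 requiring six Brauer classes}
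\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct del Pezzo surfaces of degree $2$ over $\Q$, of the form
\[
dw^2=F(a,b,c),
\]
that have a Brauer--Manin obstruction to the Hasse principle which no five Brauer classes detect. Six classes suffice on every del Pezzo surface over a number field, so the result is optimal. The previous record was two, and Viray had asked whether three classes are ever needed. Our examples are Zariski dense in moduli.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a smooth projective geometrically integral variety over a number field $k$, with $X(\Aff_k)\neq\emptyset$. Each subset $B\subseteq\Br X$ cuts out a closed subset $X(\Aff_k)^B$ of $X(\Aff_k)$ containing $X(k)$. Suppose that $X(\Aff_k)^{\Br}=\emptyset$. By compactness, $X(\Aff_k)^B=\emptyset$ for some finite set $B$. We say that the obstruction \defi{requires $n$ classes} if the smallest such set has $n$ elements.

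Nearly all obstructions in the literature require just one class. For del Pezzo surfaces of degrees $3$ and $4$ this is forced, by an observation of Colliot-Th\'el\`ene and Poonen~\cite[Lemma 3.4 and the remarks following it]{CTP}. Del Pezzo surfaces of degree $1$ or of degree at least $5$ satisfy the Hasse principle. That leaves degree $2$, where Kresch and Tschinkel~\cite[Ex.~7]{KT} and Corn~\cite[Ex.~9.4]{Corn} found obstructions requiring two classes. Viray~\cite{Viray} asked whether a del Pezzo surface of degree $2$ can require three. Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt~\cite{Many} then showed that conic bundles can require arbitrarily many classes. Their construction lets the number of singular fibers grow, and it leaves the question for del Pezzo surfaces open. We answer it, and we determine the exact maximum.

\begin{theorem}\label{T:main}
There exist del Pezzo surfaces $X$ of degree $2$ over $\Q$, with $\Pic X\cong\Z$ and $\Br X/\Br\Q\cong(\Z/2\Z)^6$, such that
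\begin{enumerate}
\item $X(\Aff_\Q)^{\Br}=\emptyset$;
\item $X(\Aff_\Q)^B\neq\emptyset$ for every subset $B\subseteq \Br X$ that does not generate $\Br X/\Br\Q$.
\end{enumerate}
In particular, the obstruction on $X$ requires six classes. These surfaces are Zariski dense in the moduli space of del Pezzo surfaces of degree $2$.
\end{theorem}

By Corn's classification~\cite[Thm.~4.1]{Corn}, the Brauer group modulo constants of a del Pezzo surface of degree at least $2$ over a number field is generated by at most six elements. We obtain the following.

\begin{corollary}
The largest number of classes required by a Brauer--Manin obstruction to the Hasse principle on a del Pezzo surface over a number field is six.
\end{corollary}

Our surfaces are obtained by blowing up seven rational points of the plane and twisting by the Geiser involution along $\Q(\sqrt d)/\Q$. A \defi{configuration} over a field $k$ is a tuple $\bP=(P_1,\dots,P_7)$ of vectors in $k^3$. It has $42$ \defi{invariants}. These are the $35$ determinants $\Delta_{ijk}=\det(P_i,P_j,P_k)$ and the seven $6\times6$ determinants $Q_l$ formed by evaluating the quadratic monomials at the $P_i$ with $i\neq l$. The configuration is \defi{in general position} if no invariant vanishes.

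We write down configurations over four $q$-adic fields whose contributions to the Brauer--Manin pairing add up to every nonzero character of $\Br X/\Br\Q$, but never to zero. Bad reduction at any further prime that is inert in $\Q(\sqrt d)$ could destroy the obstruction, so we must control the prime factors of all $42$ invariants at once. The next theorem says that quadratic reciprocity is the only constraint.

\begin{theorem}\label{T:approx}
Let $d$ be a prime with $d\equiv1\bmod 8\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$, and let $S$ be a finite set of primes containing $d$. For $q\in S$ let $\bP_q$ be a configuration in general position over $\Q_q$. Suppose that the Hilbert symbols of each invariant $D$ satisfy
\begin{equation}\label{E:reciprocity}
\prod_{q\in S}\big(d,D(\bP_q)\big)_q=1.
\end{equation}
Then there is a configuration $\bP$ over $\Q$, arbitrarily close to $\bP_q$ for all $q\in S$, with the following property. At every prime $q\notin S$ that is inert in $\Q(\sqrt d)$, the configuration $\bP$ is integral and its reduction is in general position.
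\end{theorem}

In \S\ref{S:background} we recall the geometry of seven points in the plane. In \S\ref{S:algebras} we give generators for the Brauer group and a relation among their local invariants. We use this relation in \S\ref{S:local} to carry out the local computations. Theorem~\ref{T:approx} is proved in \S\ref{S:global} and Theorem~\ref{T:main} in \S\ref{S:counterexamples}. The Appendix contains the analytic input to Theorem~\ref{T:approx}, which rests on Leng's bounds for the Gowers norms of the primes~\cite{Leng}. All results are unconditional, and no machine computation is used.

\subsection{Notation}
We fix a prime $d$ as in Theorem~\ref{T:approx} and put $L=\Q(\sqrt d)$. The words \defi{split} and \defi{inert} refer to $L/\Q$. Thus $d$ is the only ramified place, the real place is split, and every inert prime is at least $23$.

For a place $v$, let $\chi_v\colon\Q_v^*\to\F_2$ be the Hilbert symbol $(d,\,\cdot\,)_v$, written additively. It is zero if $v$ is split, and it is the valuation modulo $2$ if $v$ is inert. On units $\chi_d$ is the quadratic residue character, and $\chi_d(-1)=\chi_d(2)=\chi_d(d)=0$. A bar denotes reduction modulo the prime under discussion.

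\section{Background}\label{S:background}

The geometry in this section is classical; see~\cite[Chs.~6 and 8]{Dolgachev}. We set it up in a form that is compatible with reduction modulo a prime. Let $k$ be a field of characteristic not $2$, and let $\bP$ be a configuration in general position over $k$.

\subsection{Seven points as eigenvectors}
Let $R=(x,y,z)$ be coordinates on $\PP^2$, and let $E=T_{\PP^2}(1)$. A section of $E$ is a triple $\theta(R)$ of quadratic forms, taken modulo multiples of $R$. It vanishes where $\theta(R)$ is a multiple of $R$. We have $h^0(E)=15$ and $c_2(E)=7$.

\begin{lemma}\label{L:theta}\hfill
\begin{enumerate}
\item There is a section $\theta$ of $E$ whose zero scheme is $\{P_1,\dots,P_7\}$.
\item If a section $\theta_0$ of $E$ has finite zero scheme $Z$, then every section vanishing on $Z$ is a scalar multiple of $\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
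Vanishing at the $P_i$ imposes $14$ linear conditions, so some $\theta\neq0$ satisfies them. Suppose that the divisorial part of its zero scheme has degree $e>0$. Dividing by it, we get a section of $E(-e)$ with finitely many zeros, so $e\leq2$. There are at most three such zeros if $e=1$, and at most one if $e=2$. Then four of the $P_i$ lie on a line or six lie on a conic, a contradiction. So the zero scheme is finite of length $7$, which proves (1).

For (2), tensor the Koszul complex of $\theta_0$ with $E$ to get
\[
0\to E^\vee\to E^\vee\otimes E\to I_Z\otimes E\to0.
\]
Now use that $H^1(E^\vee)=H^1(\Omega^1_{\PP^2}(-1))=0$ and that $E$ is simple.
\end{proof}

\subsection{The anticanonical model}
Let $u=(a,b,c)$ be coordinates on the dual plane, and put
\[
\ell_i(u)=u\cdot P_i,\qquad \Phi_u(R)=u\cdot\theta(R).
\]
The blow-up of $\PP^2$ along the zero scheme of $\theta$ is the del Pezzo surface
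\[
Y=\{(R,u)\in\PP^2\times\PP^2 : u\cdot R=\Phi_u(R)=0\}
\]
of degree $2$. By adjunction $-K_Y$ is the restriction of $\OO(0,1)$, so the second projection is the anticanonical double cover. Its fiber over $u$ is cut out by $\Phi_u$ on the line $u^\perp$. Hence $Y$ is given by $w^2=F(u)$, where the smooth quartic form $F(u)$ is the discriminant of the binary form $\Phi_u(sR+tR')$, for any $R,R'$ with $R\times R'=u$. In particular,
\begin{equation}\label{E:F}
\Phi_u=\xi_1yz+\xi_2zx+\xi_3xy\quad\Longrightarrow\quad F=(a\xi_1+b\xi_2-c\xi_3)^2-4ab\,\xi_1\xi_2.
\end{equation}

Let $\iota\colon w\mapsto-w$ be the Geiser involution. The exceptional curve $E_i$ above $P_i$ maps isomorphically onto the line $\ell_i=0$. So $\ell_i$ has divisor $E_i+\iota E_i$ on $Y$, and
\begin{equation}\label{E:bitangent}
F=A_i^2+\ell_iC_i
\end{equation}
for some forms $A_i$ and $C_i$ over $k$.

\subsection{The twist}
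For $k=\Q$ or $\Q_v$, we let $X=X_\bP$ be the del Pezzo surface
\[
dw^2=F(u).
\]
By Lemma~\ref{L:theta}, the configuration determines $F$ up to a square scalar, so it determines $X$.

\section{Quaternion algebras in $\Br X$}\label{S:algebras}

\subsection{Generators}
The divisor of $\ell_i/\ell_7$ on $X$ is the norm of $E_i-E_7$. Hence the quaternion algebras
\[
\sA_i=(d,\ell_i/\ell_7),\qquad 1\le i\le6,
\]
belong to $\Br X$; see~\cite[Prop.~3.1]{VA}.

\begin{proposition}\label{P:Brauer}
Let $\bP$ be defined over $\Q$, and suppose that $X(\Aff_\Q)\neq\emptyset$. Then $\Pic X\cong\Z$, and $\Br X/\Br\Q$ is an $\F_2$-vector space with basis $\sA_1,\dots,\sA_6$.
\end{proposition}

\begin{proof}
The Galois group acts on the geometric Picard group $\Pic Y$ through $\Gal(L/\Q)$. The generator acts by $\iota(D)=(D\cdot K)K-D$, where $K=K_Y$. The fixed sublattice is $\Z K$, and the Hochschild--Serre spectral sequence gives
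\[
\Br X/\Br\Q\cong\ker(1+\iota)/\im(1-\iota)=K^\perp/\big(2K^\perp+\Z(2E_7+K)\big).
\]
Let $H$ be the pullback of a line in the $R$-plane. The classes $H-3E_7$ and $E_i-E_7$ $(i\le6)$ are a basis of $K^\perp$, and
\[
2E_7+K=-3(H-3E_7)+\sum_{i\le6}(E_i-E_7).
\]
So the quotient is an $\F_2$-vector space with basis $E_i-E_7$ $(i\le 6)$. Finally, sending a divisor with norm $(f)$ to the algebra $(d,f)$ defines an injection of $\ker(1+\iota)/\im(1-\iota)$ into $\Br X/\Br\Q$. This is~\cite[Thm.~3.3]{VA}, which builds on~\cite{Bright}. The injection is onto because the two groups have the same order.
\end{proof}

\subsection{Evaluation}
Let $V=\F_2^7/\langle(1,\dots,1)\rangle$. We write its elements as subsets of $\{1,\dots,7\}$, up to complement. Pairing $\eps\in V$ with $\sA_i$ by $\eps_i+\eps_7$ identifies $V$ with the dual of the group in Proposition~\ref{P:Brauer}. The local invariants of the $\sA_i$ then define a locally constant map $\ev_v\colon X(\Q_v)\to V$. Where no $\ell_i$ vanishes, it is given by
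\[
\ev_v(w,u)=\big(\chi_v(\ell_1(u)),\dots,\chi_v(\ell_7(u))\big).
\]
We write $\Sigma_v$ for its image. If $v$ is split, then $X$ is rational over $\Q_v$ and $\Sigma_v=\{0\}$.

For $i\neq j$, let $m_{ij}$ be a nonzero vector orthogonal to $P_i$ and $P_j$. If $\ell_i(u)=0$, then $u\times m_{ij}$ is a multiple of $P_i$, so $\Phi_u$ vanishes on it. We may therefore define linear forms $\ell_{ij}$ by
\begin{equation}\label{E:lij}
\Phi_u(u\times m_{ij})=\ell_i(u)\,\ell_j(u)\,\ell_{ij}(u).
\end{equation}
They are nonzero because $F$ is not a square. Call a point of $X(\Q_v)$ \defi{general} if none of $w$, $\ell_i$, $\ell_{ij}$ vanishes at it. General points are dense in $X(\Q_v)$, so they suffice for computing $\Sigma_v$. When we construct a point, we tacitly replace it by a nearby general one.

\begin{lemma}\label{L:relation}
At a general point of $X(\Q_v)$, the value $\chi_v(\ell_i\ell_j\ell_{ij})$ does not depend on the pair $\{i,j\}$.
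\end{lemma}

\begin{proof}
The restriction of $\Phi_u$ to $u^\perp$ has discriminant $dw^2$. It is thus equivalent to a scalar multiple of $s^2-dt^2$, and $\chi_v$ is constant on its nonzero values. Now apply~\eqref{E:lij}.
\end{proof}

\subsection{Integral models}\label{S:models}
Let $q$ be an odd prime, and suppose that the $P_i$ are primitive vectors in $\Z_q^3$. We scale $\theta$ to be an integral section with nonzero reduction, and we take the $m_{ij}$ to be primitive. Then $F$ is integral. By Gauss's lemma the $\ell_{ij}$ are integral, and $A_i$, $C_i$ may be chosen integral. Points $(w,u)$ are always written with $u$ primitive.

Let $Z$ be the special fiber of the closure of $\{P_1,\dots,P_7\}$ in $\PP^2_{\Z_q}$. It has length $7$, and $\bar\theta$ vanishes on it. Suppose that a section $\theta_0$ over $\F_q$ vanishes on $Z$ and has finitely many zeros. Then $Z$ is its zero scheme, and by Lemma~\ref{L:theta}(2) we may assume that $\bar\theta=\theta_0$.

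\begin{lemma}\label{L:smooth}
Let $q$ be inert. If $(w,u)\in X(\Q_q)$ and $\bar u$ is not a singular point of the curve $\bar F=0$, then $\ev_q(w,u)=0$. If $\bar\bP$ is in general position, then $\Sigma_q=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $q\mid\ell_i(u)$. By~\eqref{E:bitangent} we have $dw^2-A_i(u)^2=\ell_i(u)C_i(u)$. The left side has even valuation, and $q\mid A_i(u)$ because $d$ is not a square modulo $q$. Since $\bar u$ is not singular, $C_i(u)$ is a unit. Hence $\ord_q\ell_i(u)$ is even.

If $\bar\bP$ is in general position, then $\bar F$ is smooth. The reduction of $X$ is then a del Pezzo surface over a finite field, so it has a rational point. This point lifts by Hensel's lemma.
\end{proof}

\section{Two degenerate configurations}\label{S:local}

We give $\{1,\dots,7\}$ the structure of a Fano plane, with \defi{lines}
\[
127,\quad347,\quad567,\quad235,\quad145,\quad136,\quad246.
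\]
Together with $0$, the lines form a three-dimensional subspace $\Lambda$ of $V$. The permutation $\sigma=(1\,3\,5)(2\,4\,6)$ preserves $\Lambda$. We call $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ the \defi{couples}. A triple is \defi{special} if it consists of $7$ and two indices from different couples.

\subsection{The ramified prime}
Let $\nu\in\Z_d^*$ be a nonsquare, and put $\alpha=d(1+\nu)$ and $\beta=d(1-\nu)$. Consider the configuration
\begin{equation}\label{E:ramified}
\begin{gathered}
P_1=(-1,1,1),\quad P_3=(1,-1,1),\quad P_5=(1,1,-1),\quad P_7=\nu(1,1,1),\\
P_2=(1,\alpha,\beta),\quad P_4=(\beta,1,\alpha),\quad P_6=(\alpha,\beta,1).
\end{gathered}
\end{equation}
A cyclic shift of the coordinates permutes these vectors by $\sigma$.

\begin{proposition}\label{P:ramified}
Let $\bP$ be a configuration over $\Z_d$ congruent to~\eqref{E:ramified} modulo $d^2$. Then $\bP$ is in general position, and:
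\begin{enumerate}
\item an invariant $D$ has $\chi_d(D)=1$ if and only if $D=\Delta_{ij7}$ for a special triple $ij7$;
\item $\Sigma_d=\{7\}+\Lambda'$, where $\Lambda'$ is $\Lambda$ with the element $246$ removed.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) First put $\alpha=\beta=0$ and $\nu=1$ in~\eqref{E:ramified}. For this integer configuration, $\Delta_{ijk}=0$ if $ijk$ is a line other than $246$, and $\Delta_{ijk}\in\{\pm1,\pm2,\pm4\}$ otherwise. In any odd characteristic, every six of the points consist of three collinear points and three noncollinear points off their line. So they lie on no conic, and each $Q_l$ is a power of $2$ up to sign.

Multiplying $P_7$ by $\nu$ multiplies $\Delta_{ij7}$ by $\nu$ and each $Q_l$ by a square. This settles the invariants of $\bP$ that are units. The remaining six are the images under powers of $\sigma$ of $\Delta_{127}\equiv\pm4d\nu^2$ and $\Delta_{235}\equiv4d\pmod{d^2}$. They are nonzero, and $\chi_d$ vanishes on them.

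(2) Dividing $P_7$ by $\nu$ does not change $X$, and it translates $\Sigma_d$ by $\{7\}$. We make this change and show that $\Sigma_d=\Lambda'$. By \S\ref{S:models} we may take $\bar\theta=(yz,zx,xy)$. Then~\eqref{E:F} gives $\bar F=-\bar\ell_1\bar\ell_3\bar\ell_5\bar\ell_7$. For $m=(1,0,0)$, $(0,1,-1)$ and $(0,1,1)$, the cubic $\bar\Phi_u(u\times m)$ equals
\[
-\bar\ell_2\bar\ell_4\bar\ell_6,\qquad-\bar\ell_1\bar\ell_2\bar\ell_7,\qquad-\bar\ell_2\bar\ell_3\bar\ell_5,
\]
respectively. By symmetry, we may assume that $\bar\ell_{ij}=-\bar\ell_k$ whenever $ijk$ is a line.

Take a general point $(w,u)$ and put $\eps_i=\chi_d(\ell_i(u))$. Let $\kappa$ be the common value in Lemma~\ref{L:relation}. If $ijk$ is a line and one of $\ell_i(u),\ell_j(u),\ell_k(u)$ is a unit, then
\[
\eps_i+\eps_j+\eps_k=\kappa.
\]
This applies to at least six lines, since no five of the $\bar\ell_i$ have a common zero. Each line is the sum in $\F_2^7$ of three other lines, so the relation holds for all seven. Thus $\eps+\kappa(1,\dots,1)$ meets every line in an even number of points. It is therefore empty or the complement of a line, and $\eps\in\Lambda$.

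Since $dw^2=F(u)$, we have $\bar\ell_j(\bar u)=0$ for some odd $j$. Each of the three lines through $j$ has the form $jik$ with $i$ odd and $k$ even, and then $\bar\ell_i\equiv\pm2\bar\ell_k$ modulo $\bar\ell_j$. Hence
\begin{equation}\label{E:equal}
\eps_i=\eps_k\quad\text{if $jik$ is a line and $\bar\ell_k(\bar u)\neq0$.}
\end{equation}
The forms $\bar\ell_2,\bar\ell_4,\bar\ell_6$ are the coordinates $a,b,c$, so~\eqref{E:equal} applies to at least one line. This rules out $\eps=246$.

Conversely, fix an odd $j$. A point $\bar u$ with $\bar\ell_j(\bar u)=0$ and $abc\neq0$ is a smooth point of $\bar F=0$, so it lifts to a point of $X(\Q_d)$ with $w=0$. By~\eqref{E:equal}, the resulting $\eps$ is $0$ or one of the three lines through $j$. These four elements are distinguished by the quadratic characters of $b/a$ and $c/a$. Up to sign these ratios are $t$ and $1+t$, where $t\in\F_d\setminus\{0,-1\}$ is arbitrary. Each pair of characters occurs for at least $(d-5)/4$ values of $t$. Every line other than $246$ contains an odd index, so $\Sigma_d=\Lambda'$.
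\end{proof}

\subsection{An inert prime}
Let $q$ be an inert prime. Consider the configuration
\begin{equation}\label{E:inert}
\begin{gathered}
P_1=(1,-1,1),\quad P_2=(0,0,1),\quad P_3=(1,0,0),\quad P_4=(1,q^3,q),\\
P_5=(0,1,0),\quad P_6=(-q,1,q),\quad P_7=(1,1,-q).
\end{gathered}
\end{equation}

\begin{proposition}\label{P:inert}
Let $\bP$ be a configuration over $\Z_q$ congruent to~\eqref{E:inert} modulo $q^4$. Then $\bP$ is in general position, and:
\begin{enumerate}
\item $\ord_q\Delta_{ijk}$ is odd if the triple contains $\{3,4\}$ or $\{5,6\}$, or is one of $357$, $367$, $457$, $467$, and it is zero otherwise;
\item $\ord_qQ_l=1$ for $l=3,4,5,6$, and $\ord_qQ_l=2$ for $l=1,2,7$;
\item $\Sigma_q=\{0,\ 127,\ 234\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For~\eqref{E:inert} we have $P_3\times P_4=(0,-q,q^3)$ and $P_5\times P_6=(q,0,q)$. So $\ord_q\Delta_{234}=3$, and the other $\Delta_{34k}$ and $\Delta_{56k}$ have valuation $1$. Modulo $q^2$, the determinants $\Delta_{357},\Delta_{367},\Delta_{457},\Delta_{467}$ are $-q,-2q,-2q,-3q$. All the others are $\pm1$ or $\pm2$ modulo $q$.

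(2) The scheme $Z$ of \S\ref{S:models} consists of $\bar P_1,\bar P_2,\bar P_7$ and the double points $(1,0,\epsilon)$ and $(-\epsilon,1,\epsilon)$, where $\epsilon^2=0$. If the rows of $P_3$ and $P_4$ both occur in $Q_l$, replace the second by their difference divided by $q$. Do the same for $P_5$ and $P_6$. We must show that the new determinant is a unit, that is, that no conic contains the corresponding length $6$ subscheme of $Z$.

If $l\neq7$, such a conic contains the line $z=0$. The residual line then contains three of $\bar P_1,\bar P_2,\bar P_3,\bar P_5$, but no three of these are collinear. If $l=7$, the conic contains $y=0$, and the residual line must be $x+z=0$. This conic misses $\bar P_1$.

(3) The section $(xy+yz+2zx,\ xy-yz,\ 0)$ vanishes on $Z$ and has finitely many zeros, so we may take it as $\bar\theta$. Then
\[
\bar\Phi_u=(a-b)yz+2a\,zx+(a+b)xy,\qquad \bar F=(a+b)^2(a-c)^2-8a^2b(a-b).
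\]
At a singular point of $\bar F=0$ the derivative in $c$ vanishes, so $a+b=0$ or $a=c$. It follows that the singular points are the node $(0,1,0)$ and the tacnode $(0,0,1)$. We have
\[
\bar\ell_1=a-b+c,\quad\bar\ell_2=c,\quad\bar\ell_3=\bar\ell_4=a,\quad\bar\ell_5=\bar\ell_6=b,\quad\bar\ell_7=a+b,
\]
and~\eqref{E:lij} gives the following table.
\[
\begin{array}{c|ccccc}
ij&12&13,\ 14&34&56&17\\ \hline
\bar m_{ij}&(1,1,0)&(0,1,1)&(0,1,0)&(1,0,1)&(-1,1,2)\\
\bar\ell_{ij}&-a-b&b-a&-2c&2(c-2a)&c-2a
\end{array}
\]
Let $(w,u)$ be a general point, and put $v_i=\ord_q\ell_i(u)$. By Lemma~\ref{L:smooth}, its value is $0$ unless $\bar u$ is one of the two singular points.

\emph{The node.} Here $v_1=v_5=v_6=v_7=0$, and $\ell_{12},\ell_{13},\ell_{14}$ are units. Lemma~\ref{L:relation} gives $v_2\equiv v_3\equiv v_4\pmod2$. So the value is $0$ or $234$.

\emph{The tacnode.} Here $v_1=v_2=0$ and $v_3,\dots,v_7\geq1$. The differences $\ell_4(u)-\ell_3(u)$ and $\ell_6(u)-\ell_5(u)$ have valuation $1$, and $\ell_{34},\ell_{56},\ell_{17}$ are units. With Lemma~\ref{L:relation} we get
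\[
\min(v_3,v_4)=\min(v_5,v_6)=1,\qquad v_3+v_4\equiv v_5+v_6\equiv v_7\pmod 2.
\]
If $v_7$ is even, then $v_3,\dots,v_6$ are odd, and the value is $3456=127$.

Suppose that $v_7$ is odd. Then $v_i,v_j\geq2$ for some $i\in\{3,4\}$ and $j\in\{5,6\}$. Since $\ord_q\Delta_{ij7}=1$ and $u$ is primitive, Cramer's rule forces $v_7=1$. The vectors $u\times m_{1i}$ and $u\times m_{1j}$ reduce to nonzero multiples of $(1,0,0)$ and $(0,1,0)$, so they are a basis of the lattice $u^\perp\cap\Z_q^3$. By~\eqref{E:lij}, the values of $\Phi_u$ at both are divisible by $q^2$. On $u^\perp$ the form $\Phi_u$ is a multiple of the norm form of a field, so the vectors at which it is divisible by $q^2$ form a $\Z_q$-module. Hence $q^2$ divides $\Phi_u(u\times m_{17})=\ell_1\ell_7\ell_{17}$. But this product has valuation $1$, a contradiction.

It remains to see that all three values occur. On the line $\bar\ell_5=0$ we have $\bar A_5=\pm a(a-c)$. Its two simple roots lift to points of $X(\Q_q)$ with $w=0$. One lies above the smooth point $(1,0,1)$ and gives $0$. The other lies above the tacnode and gives $127$.

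Similarly, $\bar A_3=\pm bc$ on $\bar\ell_3=0$. So there is a vector $u_0\equiv(0,1,0)$ with $\ell_3(u_0)=F(u_0)=0$. For $u=u_0+q(s,0,t)$ we have
\[
q^{-2}F(u)\equiv(s-t)^2+8s^2+\lambda s+\mu t\pmod q,
\]
with constants $\lambda$ and $\mu$. Completing the square in $t$ puts the right side in the form $t'^2+h(s)$, with $h$ of degree $2$. Choose $s\in\F_q^*$ with $h(s)\neq0$. The conic $dw'^2=t'^2+h(s)$ has $q+1$ affine points, so it has one with $w'\neq0$. Hensel's lemma now gives a point of $X(\Q_q)$ above the node with $v_3=1$. Its value is $234$.
\end{proof}

\section{Configurations with good reduction at inert primes}\label{S:global}

We choose the points one at a time. Each new point moves on a line through $P_1$, and on such a line at most one invariant remains an irreducible quadratic form. The following statement, proved in the Appendix, is therefore what we need.

\begin{proposition}\label{P:binary}
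Let $S$ be a finite set of primes containing $d$. Let $\mathscr F$ be a finite set of irreducible binary forms over $\Q$, all linear except for at most one of degree $2$. For $q\in S$ let $x_q\in\Q_q^2$. Suppose that:
\begin{enumerate}
\item for each $f\in\mathscr F$, the values $f(x_q)$ are nonzero and $\sum_{q\in S}\chi_q(f(x_q))=0$;
\item for each inert $q\notin S$, the forms are $q$-integral, and at some vector of $\Z_q^2$ they all take unit values.
\end{enumerate}
Then there is an $x\in\Q^2$, arbitrarily close to $x_q$ for all $q\in S$, such that $x\in\Z_q^2$ and $f(x)\in\Z_q^*$ for all $f\in\mathscr F$ and all inert $q\notin S$.
\end{proposition}

We will also use the following consequence of Hilbert reciprocity, valid for any $S$ containing $d$:
\begin{equation}\label{E:split}
\text{\parbox{0.8\textwidth}{if $t$ is an $S$-unit times a prime $p\notin S$, and $\sum_{q\in S}\chi_q(t)=0$, then $p$ is split.}}
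\end{equation}
Combining prime values with reciprocity in this way is the method of Colliot-Th\'el\`ene and Sansuc~\cite{CTS}. It was first made unconditional through additive combinatorics in~\cite{BMS} and~\cite{HSW}.

\begin{proof}[Proof of Theorem~\ref{T:approx}]
For $q\in S$, fix an open neighborhood $\Omega_{q,1}\times\dots\times\Omega_{q,7}$ of $\bP_q$ on which each invariant is nonzero and has constant symbol $\chi_q$. Call the inert primes outside $S$ \defi{exterior}. For $n=3,\dots,7$ we construct $P_1,\dots,P_n\in\Q^3$ with $P_i\in\Omega_{q,i}$. At exterior primes these vectors will be integral, and the invariants involving only them will be units.

By Dirichlet's theorem there is a $\delta\in\Q^*$, close to $\Delta_{123}(\bP_q)$ for all $q\in S$, which is an $S$-unit times a prime outside $S$. This prime is split, by~\eqref{E:split}. By strong approximation for $\mathrm{SL}_3$, we may take $P_1,P_2,P_3$ to be the columns of $g\cdot\operatorname{diag}(\delta,1,1)$ for a suitable $g\in\mathrm{SL}_3(\Z[1/S])$.

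Suppose that $P_1,\dots,P_n$ have been chosen, with $3\le n\le6$. If $n=6$, we first add a large split prime $q_0$ to $S$. This changes neither the exterior primes nor the sums of symbols. Let $\Gamma$ be the conic through $P_2,\dots,P_6$. Let $\Omega_{q_0,7}$ be the open set of vectors $P$ that complete $P_1,\dots,P_6$ to a configuration in general position and for which the line $P_1P$ misses $\Gamma(\Q_{q_0})$. This set is nonempty: the projection $\Gamma(\F_{q_0})\to\PP^1(\F_{q_0})$ from $P_1$ is not injective, so it is not surjective.

\emph{Choice of a line.} For each $q\in S$, write some vector of $\Omega_{q,n+1}$ as $r_qP_1+x_qP_2+y_qP_3$. Apply Proposition~\ref{P:binary} to the points $(x_q,y_q)$ and the linear forms
\[
(x,y)\longmapsto\det(P_1,P_j,xP_2+yP_3),\qquad2\le j\le n.
\]
Condition (1) follows from~\eqref{E:reciprocity}. Condition (2) holds because there are at most five forms, each nonzero modulo every exterior prime. Approximate the $r_q$ by some $r\in\Z[1/S]$. We obtain a vector $P'=rP_1+xP_2+yP_3$ that lies in every $\Omega_{q,n+1}$. At exterior primes it is integral, and each $\det(P_1,P_j,P')$ is a unit.

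\emph{Choice of a point.} Put $P_{n+1}=sP_1+tP'$, and view the invariants of $P_1,\dots,P_{n+1}$ that involve $P_{n+1}$ as forms in $(s,t)$. They are of four kinds.
\begin{itemize}
\item The forms $\Delta_{1,j,n+1}$, which are constant multiples of $t$.
\item At most ten other linear forms $\Delta_{i,j,n+1}$.
\item At most five quadratic forms, coming from conics through $P_1$. Each is the product of $\Delta_{1,2,n+1}$ and a linear form.
\item If $n=6$, the form coming from $\Gamma$. It is irreducible, by the condition at $q_0$.
\end{itemize}
Let $\mathscr F$ consist of the forms of the first, second and fourth kinds, together with the linear cofactors from the third. Condition (1) holds at $(s,t)=(0,1)$, by~\eqref{E:reciprocity} and the additivity of $\chi_q$.

Modulo an exterior prime $q$, the line $P_1P'$ differs from every line $P_iP_j$, and the conics are smooth. So no form in $\mathscr F$ reduces to zero. Together they have at most $1+10+5+2<q+1$ zeros in $\PP^1(\F_q)$, and condition (2) holds. Proposition~\ref{P:binary} gives the required $P_{n+1}$.
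\end{proof}

\section{Counterexamples to the Hasse principle}\label{S:counterexamples}

\subsection{A sum of four sets}
Put
\[
e_1=127,\quad e_2=347,\quad e_3=567,\qquad g_1=234,\quad g_2=456,\quad g_3=126.
\]
Then $\sigma$ carries $(e_1,g_1)$ to $(e_2,g_2)$, and $(e_2,g_2)$ to $(e_3,g_3)$.

\begin{lemma}\label{L:sum}
In $V$ we have
\[
\{7\}+\Lambda'+\{0,e_1,g_1\}+\{0,e_2,g_2\}+\{0,e_3,g_3\}=V\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
The nonzero elements of $V/\Lambda$ are the classes of the seven singletons, and three of them sum to zero exactly when they form a line. The classes of $g_1,g_2,g_3$ are those of $\{1\},\{3\},\{5\}$, so they are a basis of $V/\Lambda$. For $J\subseteq\{1,2,3\}$ put $g_J=\sum_{j\in J}g_j$. Let $T$ be the sum of the three sets $\{0,e_i,g_i\}$.

If some $i$ is not in $J$, then $T$ contains the two elements $g_J$ and $g_J+e_i$ of the coset $g_J+\Lambda$. Since $\Lambda'$ omits only one element of $\Lambda$, the set $T+\Lambda'$ contains the whole coset. If $J=\{1,2,3\}$, then $T$ meets the coset only in $g_J=135$. Hence $T+\Lambda'$ omits exactly one element of $V$, namely $135+246=\{7\}$.
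\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose distinct inert primes $q_1,q_2,q_3$, and let $S=\{d,q_1,q_2,q_3\}$. Let $\bP_d$ be the configuration~\eqref{E:ramified}. Let $\bP_{q_n}$ be the configuration~\eqref{E:inert} for $q=q_n$, with each index $i$ relabeled as $\sigma^{n-1}(i)$. We verify~\eqref{E:reciprocity} using Propositions~\ref{P:ramified} and~\ref{P:inert}.
\begin{itemize}
\item If $ijk$ contains a couple, then $\Delta_{ijk}$ has nontrivial symbol at exactly two of the $q_n$, and trivial symbol at $d$.
\item If $ijk$ is special, then $\Delta_{ijk}$ has nontrivial symbol at exactly one $q_n$, and also at $d$.
\item If $ijk$ has one index in each couple, then all four symbols of $\Delta_{ijk}$ are trivial.
\item The valuations of $Q_l$ at the $q_n$ are $1,1,2$ in some order if $l\le6$, and $2,2,2$ if $l=7$. Its symbol at $d$ is trivial.
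\end{itemize}
Theorem~\ref{T:approx} thus gives a configuration $\bP$ over $\Q$ that is congruent to $\bP_d$ modulo $d^2$ and to $\bP_{q_n}$ modulo $q_n^4$, and whose reduction at every other inert prime is in general position. Let $X=X_\bP$. By Propositions~\ref{P:ramified} and~\ref{P:inert} and Lemma~\ref{L:smooth},
\[
\Sigma_d=\{7\}+\Lambda',\qquad\Sigma_{q_n}=\{0,e_n,g_n\},\qquad\Sigma_v=\{0\}\quad\text{for }v\notin S.
\]
In particular $X(\Aff_\Q)\neq\emptyset$, so Proposition~\ref{P:Brauer} applies. The Brauer--Manin pairing is the map $\sum_v\ev_v\colon X(\Aff_\Q)\to V$, and by Lemma~\ref{L:sum} its image is $V\setminus\{0\}$.

We conclude as in~\cite[\S3]{Many}. Since $0$ is not in the image, $X(\Aff_\Q)^{\Br}=\emptyset$. If $B$ does not generate $\Br X/\Br\Q$, then some nonzero $\eps\in V$ annihilates $B$. Any adelic point mapping to $\eps$ lies in $X(\Aff_\Q)^B$.

Finally, we may add to $S$ a split prime $q$ and an arbitrary configuration in general position over $\Q_q$, without affecting~\eqref{E:reciprocity}. So the configurations obtained above are Zariski dense in $\Aff^{21}$. Over $\overline\Q$ the surface $X_\bP$ is the blow-up of $\PP^2$ at $\bP$, and every del Pezzo surface of degree $2$ is such a blow-up. This proves density in moduli.
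\end{proof}

\appendix

\section{Binary forms without inert prime factors}

We prove Proposition~\ref{P:binary}. Green and Sawhney~\cite{GS} obtained simultaneous prime values of $x$, $y$ and $x^2+ny^2$. Achenjang and Woo~\cite{AW} have recently treated prime values of several linear forms and a quadratic form, with applications to fibrations having one imaginary quadratic degenerate fiber. We do not need the quadratic form to take prime values, and this allows a short argument that works for either sign of the discriminant. As in~\cite{FH} and~\cite{GS}, we apply the Cauchy--Schwarz inequality to a factorization in a quadratic field.

\subsection{Analytic input}
Let $N$ be large, and put $z=\exp((\log N)^{1/10})$. Let $\vartheta(n)=\log|n|$ if $|n|$ is prime, and $\vartheta(n)=0$ otherwise. Let $\vartheta^\sharp(n)=\prod_{p<z}(1-1/p)^{-1}$ if $n$ has no prime factor below $z$, and $\vartheta^\sharp(n)=0$ otherwise. Both functions are $O(\log N)$ on $[-N,N]$. We use four known results.

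\begin{enumerate}
\item[(U)] For all $s$ and $A$, the Gowers norm satisfies $\|\vartheta-\vartheta^\sharp\|_{U^s[N]}\ll_{s,A}(\log N)^{-A}$. This is Leng's bound for the Siegel model~\cite[Thm.~6]{Leng}, combined with~\cite[Thm.~2.5]{TT} and Siegel's theorem. It is used in this form in~\cite{GS}.
\item[(N)] Let $N'$ be prime, and let $\psi_1,\dots,\psi_t$ $(t\geq2)$ be affine-linear forms on $(\Z/N'\Z)^2$ with pairwise independent linear parts. If $|g_j|\le1$ for $j\geq2$, then the mean of $\prod_jg_j\circ\psi_j$ has absolute value at most $\|g_1\|_{U^t(\Z/N'\Z)}$. This is the generalized von Neumann inequality of Green and Tao; see~\cite[\S2]{GW}.
\item[(F)] Let $H$ be an integer polynomial in four variables. Suppose that, for each prime $p$, its zeros modulo $p$ have density at most $\min(\kappa/p,1/2)$. If $z=T^{o(1)}$, then there are $\gg_\kappa T^4(\log z)^{-\kappa}$ integer points in $[-T,T]^4$ at which $H$ has no prime factor below $z$. This follows from the fundamental lemma of sieve theory~\cite[Lemma 6.3]{IK}, because the remainder for the modulus $m$ is $O(m^4T^3)$, uniformly in $H$.
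\item[(G)] Let $G_1,G_2$ be fixed coprime integer polynomials in four variables. Their values have a common prime factor $p\geq z$ at only $O(T^4/z+T^3)$ integer points of $[-T,T]^4$. This is Ekedahl's sieve, in the form~\cite[Thm.~3.3]{Bhargava}.
\end{enumerate}

\subsection{Proof of Proposition~\ref{P:binary}}

\emph{Step 1: normalization.} By condition (2), proportional forms in $\mathscr F$ differ by a unit at each inert $q\notin S$, so we may assume that no two are proportional. If $\mathscr F$ has no quadratic form, we add the norm form $s^2-dt^2$, moving the $x_q$ slightly if necessary; both conditions persist. Identify $\Q^2$ with a quadratic field $M$, with ring of integers $\OO$, so that the forms become
\[
f_0(\xi)=\gamma_0\Nm(\xi),\qquad f_i(\xi)=\Tr(\gamma_i\xi)\quad(1\le i\le r),
\]
where $\gamma_0\in\Q^*$ and $\gamma_i\in M^*$.

We may add finitely many primes to $S$. At a new inert prime we take $x_q$ from condition (2), and at a new split prime we take any $x_q$ at which no form vanishes. So we may assume that $S$ contains the primes up to $4r+8$ and those ramified in $M$. We may also assume that all $\gamma_i$ are $S$-units, and that $\Z_q^2=\OO\otimes\Z_q$ for $q\notin S$. Fix neighborhoods of the $x_q$ on which each $\chi_q\circ f_i$ is constant.

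By weak approximation and Dirichlet's theorem for ray classes of $M$, these neighborhoods contain an element $\xi_0\in M^*$ whose ideal away from $S$ is a prime of degree one. Applying~\eqref{E:split} to $f_0(\xi_0)$, we see that the rational prime below it is split. Add this prime to $S$. Now $\xi_0$ is an $S$-unit. After replacing $f_i(\xi)$ by $f_i(\xi_0\xi)$, we may assume that $x_q=1$ for all $q\in S$.

Multiplying a form by a rational $S$-unit affects neither the hypotheses nor the conclusion. So we may assume that $f_i(1)$ is an integer prime to $S$ for $1\le i\le r$. Let $W$ be a large power of $\prod_{q\in S}q$. Then every $\xi\in1+W\OO$ lies in the chosen neighborhoods, and $f_i(W\OO)\subseteq q\Z$ for $q\in S$ and $i\geq 1$.

Call an element of $1+W\OO$ \defi{clean} if its norm has no inert prime factor. By~\eqref{E:split}, it suffices to find a clean $\xi$ such that $|f_1(\xi)|,\dots,|f_r(\xi)|$ are all prime. We may assume that $r\geq1$.

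\emph{Step 2: a supply of clean elements.} Let $\|\cdot\|$ be the sup norm for a fixed basis of $\OO$. Let $T$ be a large integer, and put $K=\lceil(\log T)^{6r+44}\rceil$. Implied constants may depend on all the data fixed in Step 1.

By the prime ideal theorem for ray classes, there is a set $\mathcal A\subset1+W\OO$ of $K$ elements $\alpha$, with $\|\alpha\|\ll K$, such that the $|\Nm\alpha|$ are distinct rational primes. These primes are $\pm1$ modulo $d$, so each $\alpha$ is clean. The linear forms
\[
\beta\longmapsto f_i(\alpha\beta),\qquad1\le i\le r,\quad\alpha\in\mathcal A,
\]
are nonzero modulo every $q\notin S$, because $\alpha\notin q\OO$. They are also pairwise independent. Indeed, if $\alpha\neq\alpha'$, then $\gamma_i\alpha/\gamma_j\alpha'$ has different valuations at $(\alpha)$ and its conjugate, so it is not rational.

Let $\mathcal B$ be the family of elements
\[
\beta=\eta^2-d\zeta^2,\qquad\eta=1+W\eta',\quad\zeta=W\zeta',\quad\eta',\zeta'\in\OO,\quad\|\eta'\|,\|\zeta'\|\le T,
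\]
counted with multiplicity. Let $\mathcal B_0$ be the subfamily of clean ones. Every $\beta\in\mathcal B$ lies in a box $\mathcal D=\{1+Wy:y\in\OO,\ \|y\|\le c_0T^2\}$, for a suitable constant $c_0$. Choose $N\asymp KT^2$ with $|f_i(\alpha\beta)|\le N$ on $\mathcal A\times\mathcal D$. We will show that
\begin{equation}\label{E:goal}
\sum_{\alpha\in\mathcal A}\sum_{\beta\in\mathcal B_0}\prod_{i=1}^r\vartheta(f_i(\alpha\beta))>0.
\end{equation}
Then $\xi=\alpha\beta$ has the required properties for some $\alpha$ and $\beta$.

\emph{Step 3: the main term.} Fix $\alpha$, and view $H=\Nm(\beta)\prod_if_i(\alpha\beta)$ as an integer polynomial of degree $2r+4$ in the coordinates of $\eta'$ and $\zeta'$. It has no zero modulo any $q\in S$. For $q\notin S$ it is nonzero modulo $q$, since the squares span $\OO/q\OO$. Its zeros then have density at most $(2r+4)/q\leq 1/2$. By (F), there are $\gg T^4(\log T)^{-2r-4}$ members of $\mathcal B$ at which $H$ has no prime factor below $z$.

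Writing $\zeta^*$ for the conjugate of $\zeta$, we have
\[
\Nm(\beta)=G_1^2-dG_2^2,\qquad G_1=\Nm\eta+d\Nm\zeta,\quad G_2=\Tr(\eta\zeta^*).
\]
In $(\eta,\zeta)$, the polynomials $G_1$ and $G_2$ are nonproportional quadratic forms of rank $4$, so they are coprime. An inert prime dividing $\Nm\beta$ divides both. By (G), all but $O(T^4/z+T^3)$ of the members just counted are clean. Hence
\begin{equation}\label{E:mainterm}
\sum_{\alpha\in\mathcal A}\sum_{\beta\in\mathcal B_0}\prod_{i=1}^r\vartheta^\sharp(f_i(\alpha\beta))\gg KT^4(\log T)^{-2r-4}.
\end{equation}

\emph{Step 4: multiplicities.} Two pairs $(\eta_1,\zeta_1)$ and $(\eta_2,\zeta_2)$ give the same $\beta$ exactly when
\[
(\eta_1-\eta_2)(\eta_1+\eta_2)=d(\zeta_1-\zeta_2)(\zeta_1+\zeta_2).
\]
So the sum of the squared multiplicities in $\mathcal B$ is at most $\sum_{\omega\in\OO}\rho(\omega)^2$, where $\rho(\omega)$ counts factorizations of $\omega$ into two elements of size $O(T)$. We have $\rho(0)\ll T^2$.

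A nonzero ideal has $O(\log T)$ generators of size $O(T^2)$. Thus $\rho(\omega)\ll\tau(|\Nm\omega|)^2\log T$ for $\omega\neq0$, where $\tau$ is the divisor function. Likewise, each value $n=|\Nm\omega|$ arises from $O(\tau(n)\log T)$ of the relevant $\omega$. Therefore
\begin{equation}\label{E:energy}
\sum_\omega\rho(\omega)^2\ll T^4+(\log T)^3\sum_{n\ll T^4}\tau(n)^5\ll T^4(\log T)^{34}.
\end{equation}

\emph{Step 5: the error term.} The difference between the sums in~\eqref{E:goal} and~\eqref{E:mainterm} is a sum of $r$ terms of the form
\[
\mathcal E=\sum_{\beta\in\mathcal B_0}\sum_{\alpha\in\mathcal A}\Psi(\alpha\beta),\qquad\Psi=\prod_{i=1}^rh_i\circ f_i.
\]
Here one $h_i$ equals $\vartheta-\vartheta^\sharp$, and each of the others is $\vartheta$ or $\vartheta^\sharp$. By Cauchy--Schwarz and~\eqref{E:energy},
\begin{equation}\label{E:CS}
\mathcal E^2\ll T^4(\log T)^{34}\sum_{\alpha,\alpha'\in\mathcal A}\ \sum_{\beta\in\mathcal D}\Psi(\alpha\beta)\Psi(\alpha'\beta).
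\end{equation}
If $\alpha=\alpha'$, the inner sum is $O(T^4(\log T)^{2r})$.

Suppose that $\alpha\neq\alpha'$, and write $\beta=1+Wy$. The inner sum involves $2r$ affine-linear forms in $y\in\Z^2$, with integer coefficients of size $O(K)$ and pairwise independent linear parts. Choose a prime $N'\asymp N$ larger than $10N$, and regard the $h_i$, restricted to $[-N,N]$, as functions on $\Z/N'\Z$. The linear parts stay pairwise independent modulo $N'$, since their determinants are nonzero and $O(K^2)$.

Expand the indicator function of the box $\|y\|\le c_0T^2$ in characters of $(\Z/N'\Z)^2$. The absolute values of the coefficients sum to $O((\log T)^2)$. Each character is a constant times a product of linear phases in two of our forms. These phases can be absorbed into the corresponding functions without changing their $U^{2r}$ norms. By (N) and (U), the inner sum is
\[
\ll_AN^2(\log T)^{2r+1-A}\ll T^4/K
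\]
once $A$ is large enough in terms of $r$.

Now~\eqref{E:CS} gives $\mathcal E^2\ll KT^8(\log T)^{2r+34}$. By the choice of $K$, we get $\mathcal E\ll KT^4(\log T)^{-2r-5}$. Comparing with~\eqref{E:mainterm}, we obtain~\eqref{E:goal} for large $T$. \qed

\begin{thebibliography}{BPP+}

\bibitem[AW]{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem[BPP+]{Many} J. Berg, C. Pagano, B. Poonen, M. Stoll, N. Triantafillou, B. Viray and I. Vogt, \emph{Brauer--Manin obstructions requiring arbitrarily many Brauer classes}, arXiv:2309.05931.

\bibitem[Bha]{Bhargava} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[Bri]{Bright} M. Bright, \emph{Computations on diagonal quartic surfaces}, Ph.D. thesis, University of Cambridge, 2002.

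\bibitem[BMS]{BMS} T. D. Browning, L. Matthiesen and A. N. Skorobogatov, \emph{Rational points on pencils of conics and quadrics with many degenerate fibers}, Ann. of Math. \textbf{180} (2014).

\bibitem[CTP]{CTP} J.-L. Colliot-Th\'el\`ene and B. Poonen, \emph{Algebraic families of nonzero elements of Shafarevich--Tate groups}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Sur le principe de Hasse et l'approximation faible, et sur une hypoth\`ese de Schinzel}, Acta Arith. \textbf{41} (1982).

\bibitem[Cor]{Corn} P. Corn, \emph{The Brauer--Manin obstruction on del Pezzo surfaces of degree 2}, Proc. Lond. Math. Soc. \textbf{95} (2007).

\bibitem[Dol]{Dolgachev} I. V. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[FH]{FH} N. Frantzikinakis and B. Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30} (2017).

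\bibitem[GW]{GW} W. T. Gowers and J. Wolf, \emph{The true complexity of a system of linear equations}, Proc. Lond. Math. Soc. \textbf{100} (2010).

\bibitem[GS]{GS} B. Green and M. Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.

\bibitem[HSW]{HSW} Y. Harpaz, A. N. Skorobogatov and O. Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. \textbf{150} (2014).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[KT]{KT} A. Kresch and Yu. Tschinkel, \emph{On the arithmetic of del Pezzo surfaces of degree 2}, Proc. Lond. Math. Soc. \textbf{89} (2004).

\bibitem[Len]{Leng} J. Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem[TT]{TT} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

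\bibitem[VA]{VA} A. V\'arilly-Alvarado, \emph{Weak approximation on del Pezzo surfaces of degree 1}, Adv. Math. \textbf{219} (2008).

\bibitem[Vir]{Viray} B. Viray, \emph{Rational points on varieties and the Brauer--Manin obstruction}, arXiv:2303.17796.

\end{thebibliography}

\end{document}
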